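# Closest pairs and coin flips: a short proof of streaming Ulam $k$-median below factor 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Das and Krauthgamer proved that $k$-median of $n$ permutations of $[d]$ under the Ulam metric can be $1.9999995$-approximated in one pass with $k^2d\,\mathrm{polylog}(nd)$ bits. Their proof combines three sketches, two of them imported from the clustering literature. We give a short, self-contained proof that uses one sketch with one rule: when a buffer is full, remove its closest pair and pass a random one of the two to the next buffer. The proof also gives a better approximation ratio, space linear in $k$, and query time quadratic in $d$.

## 1. Introduction

The *Ulam distance* $\Delta(x,y)$ between permutations $x,y$ of $[d]$ is the least number of symbol moves that turn $x$ into $y$. It is a metric, and it equals $d$ minus the length of a longest common subsequence. For a multiset $P$ of permutations with positive weights $w$, and a nonempty set $Y$ of permutations, let

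$$
\Delta(x,Y)=\min_{y\in Y}\Delta(x,y),\qquad \operatorname{cost}(P,Y)=\sum_{x\in P}w(x)\,\Delta(x,Y).
$$

The input is a stream $S$ of $n$ permutations, each of weight 1. Let $\mathrm{OPT}$ be the minimum of $\operatorname{cost}(S,Y)$ over all sets $Y$ of at most $k$ permutations, not necessarily from $S$. As in [CDK23], the stream is fixed in advance and $n$ is known. An upper bound on the length may be used in place of $n$. We assume $n\ge4$ and $d\ge2$.

### Previous results

Choosing the best $k$ inputs gives a 2-approximation in any metric. Chakraborty, Das and Krauthgamer [CDK21] first beat this factor for the Ulam metric, when $k=1$. The main theorem of their second paper [CDK23] is the streaming result in the table below.

Jaiswal, Kumar and Yadav [JKY25] gave an offline $(2-\delta)$-approximation in time $\tilde O((2k)^knd)$. Carmel, Das and Nguyen [CDN26] simplified the offline analysis for $k=1$ and obtained the ratio $1.968$, the best previous ratio we know of.

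For the streaming theorem itself, we know of no proof other than the original. It runs three sketches in parallel:

1. Pruned random samples, one for each guess of a cluster's size and average radius, supply candidate centers for expensive clusters. They require a separate three-case analysis.
2. Monotone faraway sampling [BLLR21] supplies candidates for cheap clusters.
3. A streaming coreset [FL11, BFLSZ21] evaluates the candidates.

The last two are used as black boxes.

### The result

**Theorem.** *Fix a constant $c\ge1$. There is a one-pass randomized algorithm that, with probability at least $1-n^{-c}$, outputs a set $\hat Y$ of at most $k$ permutations with $\operatorname{cost}(S,\hat Y)\le1.97\,\mathrm{OPT}$. It has the space and time bounds in the last column below. The space bound includes the working memory of the query.*

| | Main theorem of [CDK23] | This paper |
|---|---|---|
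| Ratio | $1.9999995$ | $1.97$ |
| Space in bits | $k^2d\,\mathrm{polylog}(nd)$ | $O(k\log^4n\cdot d\log d)$ |
| Update time | $(k\log n)^{O(1)}d\log^2d$ | $O(k^2\log^7n\cdot d\log d)$ |
| Query time | $(k\log(nd))^{O(k)}d^3$ | $(k\log n)^{O(k)}d^2$ |

Every bound is at least as strong as the original one, so this proves the main theorem of [CDK23] in full. The optional Section 6 lowers the ratio to $1.96$.

### What is new

There are two simplifications.

* **The sketch supplies its own candidates.** We apply the offline argument to the weighted sketch, using the true optimal centers as reference points. This removes components 1 and 2, with all their guesses and cases.
* **The sketch is elementary.** A closest-pair rule replaces component 3. Its analysis is a pigeonhole argument followed by Hoeffding's inequality. It needs no preliminary clustering, sensitivities or ring decomposition. Streaming coresets of size nearly linear in $k$ were already known, for example [BFLR19]; our contribution here is the simple rule and its proof.

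Several ideas are borrowed. Taking the majority of five permutations and discarding cyclic triangles is from [CDK23]. Lemma 2 is an expectation form of the averaging argument of [CDN26], and it recovers their ratio. Buffers with doubling weights come from quantile sketches [MP80, KLL16]. Random halving along a short matching comes from discrepancy theory; see [Phi13]. Preserving only those solutions that are determined by a few inputs is the idea of weak coresets [FMS07], which [CDK23] also uses for evaluation.

All the lemmas are proved below. We use only two textbook facts. First, $\Delta(x,y)$ is a longest increasing subsequence computation, taking $O(d\log d)$ time and bits. Second, we use **Hoeffding's inequality** [Hoe63]: if the $\sigma_j$ are independent uniform signs, $A,t>0$, and $\sum_ja_j^2\le A$, then

$$
\Pr\Big[\Big|\sum_j\sigma_ja_j\Big|>t\Big]\le2e^{-t^2/(2A)}.
$$

## 2. The algorithm

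**Update.** Let $L=\lfloor\log_2n\rfloor+1$, and let $s=O(k\log^3n)$ be the positive integer fixed in Section 5. Keep buffers $Q_0,\dots,Q_{L-1}$, initially empty. Put each arriving permutation into $Q_0$, and apply this rule:

> Whenever $Q_i$ holds $k+s$ items, remove a closest pair from $Q_i$, and put one of the two, chosen by a fair coin, into $Q_{i+1}$.

Ties are broken by arrival order, and copies of a permutation count as different items. Each buffer forwards at most half of the items it receives. Since $2^L>n$, the last buffer forwards nothing.

The *sketch* $P$ consists of all buffered items, where the items of $Q_i$ have weight $2^i$.

**Voting.** Given an odd number of permutations $x_1,\dots,x_m$, write $a\to b$ if symbol $a$ precedes symbol $b$ in a majority of them. Define $\operatorname{Vote}(x_1,\dots,x_m)$ by the following insertion sort. Start with an empty list, and for $a=1,\dots,d$:

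* If the list has consecutive entries $b,b'$, in that order, with $a\to b$ and $b'\to a$, discard $a$ and the first such pair $b,b'$.
* Otherwise, the entries $b$ with $b\to a$ form a prefix of the list. Insert $a$ just after that prefix.

Finally, append the discarded symbols in increasing order. The set of *candidates* of a multiset $P$ is

$$
V(P)=\{\operatorname{Vote}(x_1,\dots,x_5):x_1,\dots,x_5\in P\},
$$

where repetitions are allowed.

**Query.** Try every $k$-tuple of candidates from $V(P)$. Output one, $\hat Y$, that minimizes $\operatorname{cost}(P,\hat Y)$.

## 3. Good candidates exist

Both steps of the insertion sort preserve the invariant that $b\to b'$ whenever $b$ precedes $b'$ in the list. Hence every discarded triple is a cycle $a\to b\to b'\to a$. In particular $\operatorname{Vote}(x,\dots,x)=x$, so every member of $P$ lies in $V(P)$.

**Lemma 1.** *Let $z=\operatorname{Vote}(x_1,\dots,x_m)$. If the relation $\to$ agrees with a permutation $y$ on all pairs of symbols outside a set $B$, then $\Delta(y,z)\le3|B|$.*

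*Proof.* The discarded triples are disjoint. Each is a cycle, so each contains a symbol of $B$. Thus at most $2|B|$ symbols outside $B$ are discarded. At least $d-3|B|$ symbols are therefore neither discarded nor in $B$. By the invariant, these appear in the same order in $y$ and $z$. ∎

**Lemma 2.** *For every nonempty weighted multiset $P$ and every nonempty set $Y$ of at most $k$ permutations, some set $Z\subseteq V(P)$ of size at most $k$ satisfies*

$$
\operatorname{cost}(P,Z)\le\tfrac{61}{31}\operatorname{cost}(P,Y).
$$

*Proof.* Partition $P$ according to the nearest member of $Y$, and treat each nonempty part separately. This reduces the lemma to finding a single candidate when $Y=\{y\}$. Scale the weights to sum to 1.

For each $x\in P$, fix a longest common subsequence of $x$ and $y$. Let $I_x$ be the set of symbols that it omits, so $|I_x|=\Delta(x,y)$. Draw $x,x_1,\dots,x_5$ independently from $P$ according to the weights, and put

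$$
r=\mathbb E|I_x|=\operatorname{cost}(P,\{y\}),\qquad q=\mathbb E|I_x\cap I_{x_1}|.
$$

The symbols outside $I_x\cup I_{x_1}$ appear in the same order in $x$ and $x_1$, namely their order in $y$. Therefore

$$
\mathbb E\,\Delta(x,x_1)\le\mathbb E|I_x\cup I_{x_1}|=2r-q.\tag{1}
$$

Let $z=\operatorname{Vote}(x_1,\dots,x_5)$. Let $B$ be the set of symbols lying in at least two of $I_{x_1},\dots,I_{x_5}$, so that $\mathbb E|B|\le\binom52q=10q$. If $a,b\notin B$, then at least three of these five sets contain neither $a$ nor $b$. The majority therefore orders $a,b$ as $y$ does. By the triangle inequality and Lemma 1,

$$
\mathbb E\,\Delta(x,z)\le r+3\,\mathbb E|B|\le r+30q.\tag{2}
$$

Let $\mu$ be the least cost of a single candidate in $V(P)$. Both $x_1$ and $z$ are candidates independent of $x$, so the left sides of (1) and (2) are at least $\mu$. Adding 30 times (1) to (2) gives $31\mu\le61r$. ∎

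## 4. The sketch preserves each fixed solution

The next lemma holds in every metric space.

**Lemma 3.** *Fix $0<\varepsilon<1$ and a nonempty set $Y$ of at most $k$ points. Except with probability at most $2L\exp(-\varepsilon^2s/(16L^2))$,*

$$
(1-\varepsilon)\operatorname{cost}(S,Y)\le\operatorname{cost}(P,Y)\le(1+\varepsilon)\operatorname{cost}(S,Y).\tag{3}
$$

*Proof.* Write $f(x)=\Delta(x,Y)$, and let $f(T)$ be the unweighted sum of $f$ over a collection $T$ of items. Let $S_i$ be the sequence of all items that enter buffer $i$, so $S_0=S$ and $S_L$ is empty. Let $Q_i$ denote the final contents of buffer $i$. Put $\eta=\varepsilon/(2L)$.

*One buffer.* Give each buffer its own independent sequence of coins, and condition on the coins of buffers $0,\dots,i-1$. This fixes $S_i$ and $F=f(S_i)$. It also fixes the disjoint pairs $(u_j,v_j)$ removed from buffer $i$, because both items of a pair leave the buffer whatever the coin says. With $a_j=f(u_j)-f(v_j)$, we have

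$$
f(Q_i)+2f(S_{i+1})-f(S_i)=\sum_j\sigma_ja_j,
$$

where $\sigma_j=1$ if $u_j$ is forwarded and $\sigma_j=-1$ otherwise. These signs are independent and uniform.

Just before $(u_j,v_j)$ is removed, the buffer holds $k+s$ items of $S_i$. Fewer than $s$ of them have $f>F/s$, so at least $k+1$ have $f\le F/s$. Two of these share a nearest point of $Y$, and hence lie within distance $2F/s$ of each other. Since $(u_j,v_j)$ is a closest pair, the triangle inequality gives

$$
|a_j|\le\Delta(u_j,v_j)\le2F/s.
$$

Since the pairs are disjoint, we also have

$$
\sum_j|a_j|\le\sum_j\big(f(u_j)+f(v_j)\big)\le F.
$$

Together these give $\sum_ja_j^2\le2F^2/s$. By Hoeffding's inequality,

$$
|f(Q_i)+2f(S_{i+1})-f(S_i)|\le\eta f(S_i)\tag{4}
$$

except with probability at most $2e^{-\eta^2s/4}$. (If $F=0$, every $a_j$ is zero and (4) always holds.)

*All buffers.* By a union bound, (4) holds for all $i<L$, except with the probability stated in the lemma. Define

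$$
\Phi_i=2^if(S_i)+\sum_{h<i}2^hf(Q_h).
$$

Then $\Phi_0=\operatorname{cost}(S,Y)$ and $\Phi_L=\operatorname{cost}(P,Y)$. Multiplying (4) by $2^i$ gives $|\Phi_{i+1}-\Phi_i|\le\eta\,2^if(S_i)\le\eta\Phi_i$. Hence

$$
(1-\eta)^L\,\Phi_0\le\Phi_L\le(1+\eta)^L\,\Phi_0.
$$

Finally, $(1-\eta)^L\ge1-\varepsilon/2$ and $(1+\eta)^L\le e^{\varepsilon/2}\le1+\varepsilon$. ∎

## 5. Proof of the theorem

Set

$$
\varepsilon=\frac1{2000},\qquad s=\left\lceil16L^2\varepsilon^{-2}\ln\big(4Ln^{5k+c}\big)\right\rceil=O(k\log^3n).
$$

**Approximation.** Fix an optimal solution $Y^*$ for $S$. Consider the family consisting of $Y^*$ and all $k$-tuples from $V(S)$. It has at most $n^{5k}+1\le2n^{5k}$ members, and it does not depend on the coins. By Lemma 3 and a union bound, (3) holds for the whole family with probability at least $1-n^{-c}$.

The sketch contains only input permutations, so $V(P)\subseteq V(S)$ and the output $\hat Y$ belongs to this family. By Lemma 2 and the minimality of $\hat Y$,

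$$
(1-\varepsilon)\operatorname{cost}(S,\hat Y)\le\operatorname{cost}(P,\hat Y)\le\tfrac{61}{31}\operatorname{cost}(P,Y^*)\le\tfrac{61}{31}(1+\varepsilon)\,\mathrm{OPT}.
$$

The ratio is at most $\frac{61}{31}\cdot\frac{2001}{1999}<1.97$.

**Space.** The buffers hold at most $N=L(k+s)=O(k\log^4n)$ permutations, each taking $O(d\log d)$ bits.

**Update time.** An arrival triggers the rule at most once per buffer. Each application computes at most $(k+s)^2$ distances, one at a time. The worst-case time is

$$
O\big(L(k+s)^2d\log d\big)=O(k^2\log^7n\cdot d\log d).
$$

**Query time and working memory.** With position tables for the five voters, a test of $a\to b$ takes constant time. Thus Vote takes $O(d^2)$ time and $O(d\log d)$ bits.

The query runs through at most $N^{5k}$ choices of $5k$ stored items. For each choice it runs Vote $k$ times and computes at most $kN$ distances. The total time is

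$$
N^{5k}\cdot O(kd^2+kNd\log d)=(k\log n)^{O(k)}d^2.
$$

It keeps only the $5k$ indices, the current and best solutions, and their costs, which are integers at most $nd$. This takes $O(k\log n+kd\log d)$ further bits, within the stated space bound. ∎

## 6. A better ratio from nine voters

This section is not needed for the theorem. It shows that the same proof also improves on the offline ratio $1.968$.

**Proposition.** *If $V(P)$ is defined with nine voters instead of five, then Lemma 2 holds with $45/23<1.957$ in place of $61/31$.*

*Proof.* Follow the proof of Lemma 2, now letting $B$ be the set of symbols lying in at least three of $I_{x_1},\dots,I_{x_9}$. If $a,b\notin B$, then at least five of the nine sets contain neither symbol, so Lemma 1 applies.

Put $p_a=\Pr[a\in I_x]$ and $g(p)=\Pr[\mathrm{Bin}(9,p)\ge3]$. Then $q=\sum_ap_a^2$ and $\mathbb E|B|=\sum_ag(p_a)$. On $[0,1]$, the function $p(1-p)^6$ is largest at $p=1/7$, so

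$$
g'(p)=252\,p^2(1-p)^6\le252\cdot\frac{6^6}{7^7}\,p\le14.3\,p.
$$

Since $g(0)=0$, we get $g(p)\le7.15\,p^2$ and hence $3\,\mathbb E|B|\le22q$. Thus (2) improves to $\mathbb E\,\Delta(x,z)\le r+22q$. Adding 22 times (1) gives $23\mu\le45r$. ∎

Running the nine-voter query on $P=S$ is a deterministic offline $45/23$-approximation in time $n^{O(k)}d^2$. Replacing $5k$ by $9k$ in Section 5 gives a streaming algorithm with ratio $\frac{45}{23}\cdot\frac{2001}{1999}<1.96$ and the space and time bounds of the theorem.

## References

- **[BFLR19]** V. Braverman, D. Feldman, H. Lang, D. Rus. Streaming coreset constructions for M-estimators. APPROX/RANDOM 2019.
- **[BFLSZ21]** V. Braverman, D. Feldman, H. Lang, A. Statman, S. Zhou. Efficient coreset constructions via sensitivity sampling. ACML 2021.
- **[BLLR21]** V. Braverman, H. Lang, K. Levin, Y. Rudoy. Metric $k$-median clustering in insertion-only streams. *Discrete Applied Mathematics*, 2021.
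- **[CDK21]** D. Chakraborty, D. Das, R. Krauthgamer. Approximating the median under the Ulam metric. SODA 2021. arXiv:2011.00868.
- **[CDK23]** D. Chakraborty, D. Das, R. Krauthgamer. Clustering permutations: new techniques with streaming applications. ITCS 2023. arXiv:2212.01821.
- **[CDN26]** A. Carmel, D. Das, T.-L. Nguyen. A scalable and unified framework to weighted rank aggregation. arXiv:2605.09653, 2026.
- **[FL11]** D. Feldman, M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
- **[FMS07]** D. Feldman, M. Monemizadeh, C. Sohler. A PTAS for $k$-means clustering based on weak coresets. SoCG 2007.
- **[Hoe63]** W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.
- **[JKY25]** R. Jaiswal, A. Kumar, J. Yadav. Robust-sorting and applications to Ulam-median. arXiv:2502.07653, 2025.
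- **[KLL16]** Z. Karnin, K. Lang, E. Liberty. Optimal quantile approximation in streams. FOCS 2016.
- **[MP80]** J. I. Munro, M. S. Paterson. Selection and sorting with limited storage. *Theoretical Computer Science* 12, 1980.
- **[Phi13]** J. M. Phillips. $\varepsilon$-samples for kernels. SODA 2013.
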